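\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Pol}{\mathcal P}
\newcommand{\DD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Wick star products on semisimple orbits]{Convergent Wick star products on semisimple orbits:\\ poles, classical limit and Borel summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
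We study the canonical Wick star product on a semisimple coadjoint orbit $X$ of a complex semisimple group $G$, with an arbitrary invariant polarization. The complement $\Omega$ of the complexified unit circle is the case $G=\mathrm{SL}_2(\C)$. We expand the product in a partial fraction series with rapidly decreasing coefficients. It follows that the product converges on $\Hol(X)$, and on $\Hol(U)$ for certain smaller open sets $U$, precisely when the underlying generalized Verma module is simple. The classical limit exists for all holomorphic functions along a sequence $\hbar\to0$ if and only if $1/\hbar$ approaches the poles at most exponentially fast, and there is then a complete Gevrey expansion. We determine the directions in which the product is the Borel sum of the formal star product. For $\Omega$ we also find all Stein domains on which the defining series converges.
\end{abstract}

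\maketitle

\section{Introduction}

The convergence of star products has been studied most closely for the Wick products of homogeneous K\"ahler manifolds. After the work of Cahen, Gutt and Rawnsley \cite{CGR} on Berezin's symbols, Fr\'echet algebras with a convergent Wick product were constructed for the ball \cite{KRSW}, the sphere \cite{ESW}, and complex projective spaces and their indefinite relatives \cite{SS}. For the disk and the sphere, the relevant functions are the holomorphic functions on $\Omega=\{(z,w)\in\hat\C^2: zw\neq1\}$. Heins, Moucha, Roth and Sugawa \cite[Sec.~6]{HMRS} expressed the product by Peschl--Minda derivatives,
\begin{equation}\label{eq:HMRS}
f\star_\hbar g=\sum_{n=0}^\infty\frac{D_w^nf\cdot D_z^ng}{n!\,\tau(\tau+1)\cdots(\tau+n-1)}\,,\qquad \tau=1/\hbar\,.
\end{equation}
They proved that this series turns $\Hol(\Omega)$ into a Fr\'echet algebra for $\hbar\neq0,-1,-\frac12,\dots$, and they gave an asymptotic expansion as $\hbar\to0$ in the sectors $|\arg\hbar|\le\pi-\eps$.

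\medskip

The manifold $\Omega$ is the simplest semisimple coadjoint orbit $X=G/L$ of a complex semisimple group. On every such orbit, Alekseev and Lachowska \cite{AL} obtained a formal star product by inverting the Shapovalov pairing of a generalized Verma module. The strongest convergence result in this generality is due to Schmitt \cite[Main Theorem II]{Sch}. He showed that the product of polynomials extends continuously to $\Hol(X)$, and depends holomorphically on $\hbar$, outside a countable set which comes from the denominators in his formula for the inverse pairing. The existence of a Fr\'echet algebra structure on $\Hol(X)$ is therefore known. However, the poles accumulate at $\hbar=0$, so continuity for each fixed $\hbar$ says nothing about the classical limit. For general orbits we know of no earlier result on this limit beyond polynomials, whose products are rational in $\hbar$.

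\medskip

In this paper we settle the behaviour in $\hbar$ for all semisimple orbits and all invariant polarizations. We first treat the product $\star_\lambda$ as a function of the whole character $\lambda$ of the Lie algebra of $L$. Theorem~\ref{thm:main} gives an expansion
\[
f\star_\lambda g=\sum_{m\in\Z^d}R_m(f,g)\prod_{j=1}^d\frac{\nu_j}{\nu_j-m_j}\,,\qquad \nu_j=(\lambda+\rho)(\beta_j^\vee)\,,
\]
where $\beta_1,\dots,\beta_d$ are the roots of the polarization. The coefficients $R_m(f,g)$ are independent of $\lambda$ and decrease faster than any exponential. The theorem also shows that the analogue of \eqref{eq:HMRS} defines a Fr\'echet algebra whenever the generalized Verma module is simple, and that every other $\lambda$ is a singularity.

Next we replace $\lambda$ by $\lambda/\hbar$. By Theorem~\ref{thm:limit}, the classical limit exists along a null sequence $(\hbar_l)$ for all $f,g\in\Hol(X)$ \emph{if and only if}
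\begin{equation}\label{eq:condition}
\liminf_{l\to\infty}\,|\hbar_l|\,\log\dist\big(\lambda(\beta_j^\vee)/\hbar_l\,,\,\N\big)>-\infty\qquad\text{for } j=1,\dots,d\,.
\end{equation}
The formal star product is then a complete asymptotic expansion, with Gevrey bounds of arbitrarily small type (Theorem~\ref{thm:Gevrey}). For $\Omega$ this improves on the sectors of \cite{HMRS}: the parameter may tend to $0$ along the negative axis, between the poles. The Borel transform of the formal product is entire, and Theorem~\ref{thm:Borel} gives the exact set of directions in which Borel summation returns $\star_\hbar$.

These results hold on $\Hol(U)$ for every open set $U\subseteq X$ which is a union of fibres of a projection onto a flag manifold. In particular, the spaces $\Hol(\Omega_\pm)$, which appear as modules in \cite[Sec.~7]{HMRS}, are algebras. For $\Omega$ we prove in Theorem~\ref{thm:domains} that \eqref{eq:HMRS} converges on no other Stein domain. We leave this converse open for orbits of higher dimension.

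\medskip

Two known ideas underlie the partial fraction formula. For large dominant integral $\lambda$, the product is given by Berezin's integral over a compact flag manifold and can be continued rationally in $\lambda$, see \cite{CGR,Kar}. The measure in this integral factorizes in the coordinates on Schubert cells found by Lu \cite{Lu}, which refine the Gindikin--Karpelevich calculation. We complexify these coordinates, and this yields estimates which are uniform in $\lambda$. A different factorization of the product, by extremal projectors, was given by Mudrov \cite{Mud}. Borel transforms of the Moyal product are studied in \cite{GGS,LSS}.

\medskip

Section~\ref{sec:orbits} introduces the invariant bi--differential operators and their Cauchy estimates. The partial fraction formula is derived in Section~\ref{sec:PF} and applied to convergence in Section~\ref{sec:star}. Section~\ref{sec:limit} deals with $\hbar\to0$, and Section~\ref{sec:domains} returns to $\Omega$.

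\section{Invariant bi--differential operators on semisimple orbits}\label{sec:orbits}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\|f\|_Q=\max_Q|f|$. Spaces $\Hol(U)$ of holomorphic functions carry the topology of locally uniform convergence.

Let $G$ be a connected, simply connected complex semisimple group. Fix a Cartan subalgebra $\mathfrak h$ and a system of positive roots with half sum $\rho$. Let $P^\pm=LN^\pm$ be a proper standard parabolic subgroup and its opposite, let $\Delta$ be the set of roots of $\mathfrak n^+$, and put $d=|\Delta|$. We consider
\[
X=G/L\,,\qquad o=eL\,,
\]
and denote the preimage in $G$ of a set $U\subseteq X$ by $\tilde U$. Let $\Lambda\subseteq\mathfrak h^*$ be the space of characters of $\mathfrak l$. We call $\lambda\in\Lambda$ \emph{regular} if $\lambda(\beta^\vee)\ne0$ for all $\beta\in\Delta$. In this case $X$ is the coadjoint orbit of $\lambda$, polarized by $\mathfrak n^\pm$. No positivity or reality condition is imposed on $\lambda$. Finally, $K=\{a\in G:a^*a=e\}$ is the standard compact real form.

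\medskip

Let $E\in\mathfrak h$ take the value $0$ on the simple roots of $\mathfrak l$ and $1$ on the other simple roots. The dilations $\delta_c=\Ad(c^{\pm E})$ of $N^\pm$ grade the polynomials on $N^\pm$. We write $\Pol_n^\pm$ for the finite--dimensional space of polynomials $\varphi$ with $\varphi\circ\delta_c=c^n\varphi$. Differentiation at $e$ identifies its dual with the part $\mathcal U_n^\pm$ of degree $\pm n$ of the enveloping algebra of $\mathfrak n^\pm$.

Let $M_\lambda$ be the generalized Verma module induced from the character $\lambda$ of $\mathfrak l\oplus\mathfrak n^+$. Denote its generator by $v$ and the coefficient functional of $v$ by $v^*$. The \emph{Shapovalov pairing} is
\[
S_\lambda(x,y)=v^*(\check x\,y\,v)\,,\qquad x\in\mathcal U_n^+,\ y\in\mathcal U_n^-\,,
\]
where $\check x$ is the antipode of $x$. For $p\in N^+$ and $q\in N^-$ near $e$ we have $p^{-1}q\in N^-\exp(\ell(p,q))N^+$ with a holomorphic $\mathfrak l$--valued function $\ell$ vanishing at $(e,e)$. By the Poincar\'e--Birkhoff--Witt theorem,
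\begin{equation}\label{eq:kernel}
S_\lambda(x,y)=(x\otimes y)\,e^{\lambda(\ell)}\,.
\end{equation}
If $S_\lambda$ is non--degenerate in degree $n$, we choose bases with $S_\lambda(x_i,y_k)=\delta_{ik}$ and define the inverse pairing
\[
\langle\varphi,\psi\rangle_\lambda=\sum_i y_i(\varphi)\,x_i(\psi)\,,\qquad \varphi\in\Pol_n^-,\ \psi\in\Pol_n^+\,.
\]
It is rational in $\lambda$ and invariant under conjugation by $L$. It exists for all $n$ exactly when $\lambda$ belongs to the \emph{deformation domain}
\[
\DD=\{\lambda\in\Lambda: M_\lambda\text{ is simple}\}\,.
\]

\begin{definition}[Invariant bi--differential operators]
Let $U\subseteq X$ be open, $f\in\Hol(U)$ and $a\in\tilde U$. Let $f^\pm_{a,n}\in\Pol_n^\pm$ be the $n$--th homogeneous term in the Taylor expansion at $e$ of the function $\gamma\mapsto f(a\gamma o)$ on $N^\pm$. For $f,g\in\Hol(U)$ and $\lambda\in\DD$ we set
\[
B_{\lambda,n}(f,g)(ao)=\langle f^-_{a,n},\,g^+_{a,n}\rangle_\lambda\,.
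\]
\end{definition}

By $L$--invariance of the pairing, $B_{\lambda,n}$ is a well--defined $G$--invariant bi--differential operator on $X$.

\begin{remark}[The case of $\Omega$]\label{rem:Omega}
Let $G=\mathrm{SL}_2(\C)$ act on $\hat\C$ by M\"obius transformations. Then $aL\mapsto(a(0),1/a(\infty))$ identifies $X$ with $\Omega$. If $\lambda$ is minus the fundamental weight, then $e^{\tau\lambda(\ell(p,q))}=(1-pq)^{-\tau}$, so
\begin{equation}\label{eq:rankone}
\langle q^n,p^n\rangle_{\tau\lambda}=\frac{n!}{\tau(\tau+1)\cdots(\tau+n-1)}\,.
\end{equation}
For $a$ proportional to $\left(\begin{smallmatrix}1&z\\w&1\end{smallmatrix}\right)$, the definition of the Peschl--Minda derivatives reads $f^-_{a,n}=D_w^nf(z,w)\,q^n/n!$ and $g^+_{a,n}=D_z^ng(z,w)\,p^n/n!$. Thus $B_{\lambda/\hbar,n}(f,g)$ is the $n$--th term of \eqref{eq:HMRS}.
\end{remark}

We use two results from the literature.
\begin{itemize}
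\item[(A)] \cite[Sec.~3.1, Sec.~3.2, Thm.~4.9, Prop.~4.12]{AL}. Let $\lambda$ be regular. In each degree $n$, the pairing $S_{\lambda/\hbar}$ is non--degenerate for all but finitely many $\hbar$. The operator $B_{\lambda/\hbar,n}$ is holomorphic at $\hbar=0$, and its order of vanishing there tends to infinity with $n$. The resulting formal series
\[
\sum_{n=0}^\infty B_{\lambda/\hbar,n}=\sum_{k=0}^\infty\hbar^kC_k
\]
is an associative formal product. Moreover $C_0(f,g)=fg$, and the antisymmetrization of $C_1$ is the Kirillov--Kostant--Souriau bracket, up to the sign convention.
\item[(J)] \cite[Thm.~9.12]{Hum}. If $(\lambda+\rho)(\beta^\vee)\notin\N$ for all $\beta\in\Delta$, then $\lambda\in\DD$. The converse holds if $\lambda+\rho$ is orthogonal to no root of $G$.
\end{itemize}
The complement of $\DD$ is the union of the zero sets of the determinants of $S_\lambda$ in the various degrees. By (J), each of these hypersurfaces consists of hyperplanes from the locally finite family $(\lambda+\rho)(\beta^\vee)=k$, where $\beta\in\Delta$ and $k\in\N$. Hence $\DD$ is open and connected.

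\medskip

Let $D^\pm\subseteq N^\pm$ be the exponential image of a closed ball about $0$ in $\mathfrak n^\pm$, for a $K$--invariant Hermitian norm. We take the balls so small that $\ell$ is holomorphic near $D^+\times D^-$. The sets $D^\pm$ are stable under conjugation by $K\cap L$ and under $\delta_c$ for $|c|\le1$. We equip $\Pol_n^\pm$ with the norm $\|\varphi\|=\|\varphi\|_{D^\pm}$.

\begin{definition}[Saturated sets]
An open set $U\subseteq X$ is saturated if it is a union of fibres of $X\to G/P'$ for some parabolic subgroup $P'$ with Levi factor $L$.
\end{definition}

Clearly $X$ is saturated. The saturated subsets of $\Omega$ are the sets $\{(z,w)\in\Omega:z\in V\}$ and $\{(z,w)\in\Omega:w\in V\}$ with $V\subseteq\hat\C$ open. The next lemma extends the observation of \cite[Sec.~7]{HMRS} that only one of the two factors has to be entire along its leaves.

\begin{lemma}[Cauchy estimates]\label{lem:Cauchy}
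Let $U$ be saturated, $Q\subseteq U$ compact and $R\ge1$. Then there is a compact set $Q'$ with $Q\subseteq Q'\subseteq U$ such that every point of $Q$ has a representative $a\in G$ with
\[
\|f^-_{a,n}\|\,\|g^+_{a,n}\|\le R^{-n}\,\|f\|_{Q'}\|g\|_{Q'}\qquad\text{for all } f,g\in\Hol(U),\ n\in\N_0\,.
\]
\end{lemma}

\begin{proof}
Write $P'=LN'$, so that $\tilde UP'=\tilde U$, and let $N''$ be the unipotent radical opposite to $N'$. Choose a compact set $Q_0\subseteq\tilde U$ with $Q_0o=Q$ and a neighbourhood $V$ of $e$ with $Q_0V\subseteq\tilde U$. Let $h$ be an element of the centre of $\mathfrak l$ on which the roots of $N'$ are positive. Multiplication $(N^\pm\cap N'')\times(N^\pm\cap N')\to N^\pm$ is an isomorphism of varieties, and conjugation by $l=\exp(th)$ contracts $N''$ to $e$ as $t\to+\infty$. For large $t$ we therefore have $l\,\delta_R(D^\pm)\,l^{-1}\subseteq VN'$. Hence $Q'=Q_0\,l\,\delta_R(D^+\cup D^-)\,o$ is a compact subset of $U$. For $a\in Q_0l$, Cauchy's inequality for the functions $c\mapsto f(a\,\delta_c(\gamma)\,o)$, $\gamma\in D^\pm$, gives $\|f^\pm_{a,n}\|\le R^{-n}\|f\|_{Q'}$.
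\end{proof}

\section{A partial fraction formula for the inverse pairing}\label{sec:PF}

We now compute $\langle\cdot,\cdot\rangle_\lambda$ from an integral over $N^-$. Let $N_0$ be the maximal unipotent subgroup given by the positive roots. For $a\in G$ there is a unique decomposition $a^*a=n^*\,t(a)\,n$ with $n\in N_0$ and $t(a)\in\exp\mathfrak h_\R$. Put $2\rho_\Delta=\sum_{\beta\in\Delta}\beta$, and let $dq$ be a Haar measure on $N^-$. Recall that $t(q)^{-2\rho_\Delta}dq$ is the $K$--invariant measure of $G/P^+$ in the dense chart $N^-$. For dominant integral $\lambda\in\Lambda$, let $\mu_\lambda$ be the probability measure proportional to $t(q)^{-\lambda-2\rho_\Delta}dq$.

The real coordinates in the following proof are those of Lu \cite[Thms.~2.5 and 2.7]{Lu}. We derive them again because we need to know that they are algebraic.

\begin{lemma}[Toric coordinates]\label{lem:toric}
There are an enumeration $\beta_1,\dots,\beta_d$ of $\Delta$ and a regular map $\Theta:(\C^*)^d\times(\C^*)^d\to N^-\times N^+$ with the following property. Let $\Phi$ be a polynomial on $N^-\times N^+$, and for $m\in\Z^d$ let $\Phi_m$ be the coefficient of $u^0s^m$ in the Laurent polynomial $\Phi(\Theta(u,s))$. If $\lambda\in\Lambda$ is dominant integral and all $\lambda(\beta_j^\vee)$ are sufficiently large, then
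\[
\int_{N^-}\Phi\big(q,(q^*)^{-1}\big)\,d\mu_\lambda(q)=\sum_{m}\Phi_m\prod_{j=1}^d\frac{\nu_j}{\nu_j-m_j}\,,\qquad \nu_j=(\lambda+\rho)(\beta_j^\vee)\,.
\]
\end{lemma}

\begin{proof}
Let $w_0$ and $w_L$ be the longest elements of the Weyl groups of $G$ and $L$. Take a reduced expression $w_0w_L=\sigma_1\cdots\sigma_d$, where $\sigma_j$ is the reflection in the simple root $\alpha_j$. The roots $\gamma_j=\sigma_d\cdots\sigma_{j+1}\alpha_j$ enumerate $\Delta$, and so do the roots $\beta_j=w_L\gamma_j$.

Let $x_j(z)$ and $\dot\sigma_j$ be the images of $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the $*$--homomorphism $\mathrm{SL}_2(\C)\to G$ attached to $\alpha_j$. For $z\in\C^d$ put
\[
a_j=x_1(z_1)\dot\sigma_1\cdots x_j(z_j)\dot\sigma_j\,,\qquad q=(\dot\sigma_1\cdots\dot\sigma_d)^{-1}a_d\,.
\]
Then $q$ is the ordered product of elements of the root subgroups of $-\gamma_1,\dots,-\gamma_d$. Hence $z\mapsto q$ is a polynomial isomorphism $\C^d\to N^-$ which carries Lebesgue measure to a Haar measure. Since $\dot\sigma_j\in K$, we have $t(q)=t(a_d)$.

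\smallskip
\textit{Step 1: The recursion.} Write $a_j^*a_j=n_j^*t_jn_j$, with $n_0=t_0=e$. Let $u_j$ be the sum of $z_j$ and the $\alpha_j$--coordinate of $n_{j-1}$. Then $n_{j-1}x_j(z_j)=x_j(u_j)n'$, where $\dot\sigma_j^{-1}n'\dot\sigma_j\in N_0$. Set
\[
\omega_j=t_{j-1}^{\alpha_j}\,,\qquad s_j=1+\omega_j|u_j|^2\,,\qquad v_j=-\omega_j\overline{u_j}/s_j\,.
\]
A computation with $2\times2$ matrices gives
\[
\big(x_j(u_j)\dot\sigma_j\big)^*\,t_{j-1}\,x_j(u_j)\dot\sigma_j=x_j(v_j)^*\,\alpha_j^\vee(s_j)\,\sigma_j(t_{j-1})\,x_j(v_j)\,.
\]
Consequently $t_j=\alpha_j^\vee(s_j)\,\sigma_j(t_{j-1})$ and $n_j=x_j(v_j)\,\dot\sigma_j^{-1}n'\dot\sigma_j$. The first identity yields
\begin{equation}\label{eq:monomials}
t(q)=\prod_{k=1}^d\gamma_k^\vee(s_k)\,,\qquad \omega_j=\prod_{k<j}s_k^{-\gamma_j(\gamma_k^\vee)}\,.
\end{equation}
The second shows inductively that $z_j$ and the coordinates of $n_j$ are polynomials in $u_k$, $\overline{u_k}$ and $s_k^{\pm1}$ with $k\le j$. The coordinates of $q$ and $(q^*)^{-1}$ are polynomials in $z$ and $\bar z$, so they are of the same form. After the substitution $\overline{u_k}=(s_k-1)/(\omega_ku_k)$ they become Laurent polynomials in $(u,s)$. This defines $\Theta$, and $\Theta(u,s)=(q,(q^*)^{-1})$ almost everywhere.

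\smallskip
\textit{Step 2: The measure.} The map $z\mapsto u$ is a triangular bijection with Jacobian $1$. Put $\theta_j=\arg u_j$. Since $\omega_j$ depends only on $s_1,\dots,s_{j-1}$, the variables $s_j\in(1,\infty)$ and $\theta_j\in[0,2\pi)$ are coordinates off a null set, and $dq$ is proportional to $\prod_j\omega_j^{-1}ds_j\,d\theta_j$. From $\sum_{j>k}\gamma_j=\rho-\sigma_d\cdots\sigma_{k+1}\rho$ we obtain
\[
\sum_{j>k}\gamma_j(\gamma_k^\vee)=\rho(\gamma_k^\vee)-1\,.
\]
By \eqref{eq:monomials}, the exponent of $s_k$ in $\mu_\lambda$ is thus $-(\lambda+2\rho_\Delta-\rho)(\gamma_k^\vee)-1$. This equals $-\nu_k-1$, because $\lambda+2\rho_\Delta-\rho=w_L(\lambda+\rho)$. Hence
\[
d\mu_\lambda=\prod_{j=1}^d\nu_j\,s_j^{-\nu_j-1}\,ds_j\,\frac{d\theta_j}{2\pi}\,.
\]
Each $|u_j|$ depends only on $s$, so integration over $\theta$ extracts the coefficient of $u^0$. It remains to use $\int_1^\infty\nu s^{m-\nu-1}ds=\nu/(\nu-m)$ for $\nu>m$.
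\end{proof}

From now on $\beta_j$ and $\nu_j=\nu_j(\lambda)$ have the meaning of Lemma~\ref{lem:toric}, and $|m|=\max_j|m_j|$.

\begin{proposition}[Partial fractions]\label{prop:PF}
There are a constant $A\ge1$ and $L$--invariant bilinear forms $c_m$ on each $\Pol_n^-\times\Pol_n^+$, all independent of $\lambda$, such that
\begin{equation}\label{eq:PF}
\langle\varphi,\psi\rangle_\lambda=\sum_{|m|\le An}c_m(\varphi,\psi)\prod_{j=1}^d\frac{\nu_j}{\nu_j-m_j}\qquad\text{and}\qquad|c_m(\varphi,\psi)|\le A^n\|\varphi\|\,\|\psi\|
\end{equation}
for all $n\in\N_0$, $\varphi\in\Pol_n^-$ and $\psi\in\Pol_n^+$. The identity is one of rational functions on $\Lambda$.
\end{proposition}

\begin{proof}
Fix $n$. Let $\lambda\in\Lambda$ be dominant integral, sufficiently large, and such that $S_\lambda$ is non--degenerate in degree $n$. By (A), these $\lambda$ are Zariski dense in $\Lambda$, so it suffices to prove the identity for them.

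Let $V$ be the finite--dimensional simple quotient of $M_\lambda$, with the $K$--invariant inner product for which $v$ is a unit vector. Let $V_n$ be the eigenspace of $E$ for the eigenvalue $\lambda(E)-n$. By non--degeneracy, $y\mapsto yv$ maps $\mathcal U_n^-$ bijectively onto $V_n$. Moreover, all $\varphi\in\Pol_n^-$ and $\psi\in\Pol_n^+$ have the form
\[
\varphi(q)=\xi(qv)\,,\qquad\psi(p)=v^*(p^{-1}\eta)
\]
with $\eta\in V_n$ and a functional $\xi$ vanishing on the other eigenspaces. Then
\[
\langle\varphi,\psi\rangle_\lambda=\sum_i\xi(y_iv)\,v^*(\check x_i\eta)=\xi(\eta)\,.
\]
Since $\|qv\|^2=t(q)^\lambda$, the operator $\eta\mapsto\int(\eta,qv)\,qv\,d\mu_\lambda(q)$ is a multiple of the $K$--average of the orthogonal projection onto $\C v$. It is scalar by Schur's lemma, and the scalar is $1$ because $(qv,v)=1$. As $(\eta,qv)=v^*(q^*\eta)$, we arrive at Berezin's formula
\[
\langle\varphi,\psi\rangle_\lambda=\int_{N^-}\varphi(q)\,\psi\big((q^*)^{-1}\big)\,d\mu_\lambda(q)\,.
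\]

Now apply Lemma~\ref{lem:toric} and put $c_m(\varphi,\psi)=(\varphi\otimes\psi)_m$. In exponential coordinates $\varphi$ and $\psi$ have ordinary degree at most $n$. Hence $c_m(\varphi,\psi)=0$ for $|m|>An$, with $A$ depending only on $\Theta$. The image under $\Theta$ of the compact torus $|u_j|=|s_j|=1$ lies in $\delta_R(D^-)\times\delta_R(D^+)$ for some $R$. This gives $|c_m(\varphi,\psi)|\le R^{2n}\|\varphi\|\|\psi\|$, and we may assume $A\ge R^2$. Finally, average $c_m$ over $K\cap L$. This preserves the identity and the bounds, and it makes $c_m$ invariant under the complexification $L$ of $K\cap L$.
\end{proof}

\section{The Wick star product on $\Hol(U)$}\label{sec:star}

Many of the poles of the individual terms in \eqref{eq:PF} cancel in the sum. The maximum principle allows us to disregard them, which leads to the exact range of convergence.

\begin{theorem}[Wick star product on $\Hol(U)$]\label{thm:main}
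Let $U\subseteq X$ be saturated, for instance $U=X$.
\begin{itemize}
\item[(a)] For $f,g\in\Hol(U)$ the series
\[
f\star_\lambda g=\sum_{n=0}^\infty B_{\lambda,n}(f,g)
\]
converges absolutely and locally uniformly on $\DD\times U$. For every $\lambda\in\DD$, the product $\star_\lambda$ makes $\Hol(U)$ a Fr\'echet algebra.
\item[(b)] The product is meromorphic in $\lambda\in\Lambda$. There are bilinear maps $R_m:\Hol(U)\times\Hol(U)\to\Hol(U)$, independent of $\lambda$, such that
\[
f\star_\lambda g=\sum_{m\in\Z^d}R_m(f,g)\prod_{j=1}^d\frac{\nu_j}{\nu_j-m_j}
\]
whenever no $\nu_j$ is an integer. For each compact $Q\subseteq U$ and each $r>1$ there is a compact $Q'\subseteq U$ with $\|R_m(f,g)\|_Q\le2r^{-|m|}\|f\|_{Q'}\|g\|_{Q'}$ for all $m$, $f$ and $g$.
\item[(c)] For every $\lambda_0\in\Lambda\setminus\DD$ there are polynomials $f,g$ on $X$ such that $(f\star_\lambda g)(o)$ is unbounded as $\lambda\to\lambda_0$.
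\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $\lambda_0\in\Lambda$. Let $\Pi(\lambda)$ be the product of the factors $\nu_j(\lambda)-\nu_j(\lambda_0)$ over those $j$ for which $\nu_j(\lambda_0)\in\Z$. Near $\lambda_0$, the functions $\Pi\cdot\prod_j\nu_j/(\nu_j-m_j)$ are holomorphic and bounded uniformly in $m$. By \eqref{eq:PF},
\begin{equation}\label{eq:local}
|\Pi(\lambda)\,\langle\varphi,\psi\rangle_\lambda|\le C\,(2An+1)^dA^n\,\|\varphi\|\,\|\psi\|
\end{equation}
on a neighbourhood of $\lambda_0$ which does not depend on $n$. Lemma~\ref{lem:Cauchy} with $R=2A$ shows that $\sum_n\Pi(\lambda)B_{\lambda,n}(f,g)$ converges locally uniformly there. This proves the meromorphy asserted in (b).

Now let $\lambda_0\in\DD$. Choose a regular $\lambda'$ so small that the disks $\{\lambda+\zeta\lambda':|\zeta|\le1\}$, for $\lambda$ near $\lambda_0$, lie in $\DD$ and in the neighbourhood just found. On the boundary circles of these disks $|\Pi|$ is bounded away from zero, once $\lambda$ is close enough to $\lambda_0$. By the maximum principle, \eqref{eq:local} holds near $\lambda_0$ without the factor $\Pi$, with a larger constant $C$. Lemma~\ref{lem:Cauchy} then yields
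\[
\sum_{n=0}^\infty\|B_{\lambda,n}(f,g)\|_Q\le C'\|f\|_{Q'}\|g\|_{Q'}
\]
with a convergent majorant independent of $\lambda$ near $\lambda_0$. This gives convergence, holomorphy in $\lambda$ and continuity. The constant function $1$ is a unit. Associativity is proved after Theorem~\ref{thm:Gevrey}, whose proof does not use it.

\smallskip
(b) Put $R_m(f,g)(ao)=\sum_{n\ge|m|/A}c_m(f^-_{a,n},g^+_{a,n})$. Lemma~\ref{lem:Cauchy} with $R=2Ar^A$ bounds the $n$--th term on $Q$ by $2^{-n}r^{-An}\|f\|_{Q'}\|g\|_{Q'}$. This gives the estimate, and it also justifies interchanging the sums over $m$ and $n$.

\smallskip
(c) The map $ao\mapsto\Ad(a)E$ embeds $X$ in $\mathfrak g$ and restricts to isomorphisms $N^\pm\to E+\mathfrak n^\pm$. Composing with the linear projections onto $\mathfrak n^\pm$, we obtain regular maps $\pi^\pm:X\to N^\pm$ with $\pi^\pm(\gamma o)=\gamma$ for $\gamma\in N^\pm$. Therefore
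\begin{equation}\label{eq:retract}
\big((\varphi\circ\pi^-)\star_\lambda(\psi\circ\pi^+)\big)(o)=\langle\varphi,\psi\rangle_\lambda\,,\qquad\varphi\in\Pol_n^-,\ \psi\in\Pol_n^+\,.
\end{equation}
In some degree $n$ the determinant of $S_\lambda$ vanishes at $\lambda_0$. Some entry of the inverse matrix is then unbounded near $\lambda_0$.
\end{proof}

\section{Asymptotic expansion, classical limit and Borel summation}\label{sec:limit}

In this section $\lambda\in\Lambda$ is regular and fixed. We write
\[
\star_\hbar=\star_{\lambda/\hbar}\,,\qquad\tau=1/\hbar\,,\qquad b_j=\lambda(\beta_j^\vee)\ne0\,,\qquad\rho_j=\rho(\beta_j^\vee)\in\N\,.
\]
The set of poles is $\Sigma=\{\tau\in\C:\tau\lambda\notin\DD\}$. For large $|\tau|$, the weight $\tau\lambda+\rho$ is orthogonal to no root. Thus (J) gives
\begin{equation}\label{eq:Sigma}
\Sigma\subseteq\bigcup_j b_j^{-1}(\N-\rho_j)\,,\qquad\text{and}\qquad\Sigma=\bigcup_jb_j^{-1}\N\quad\text{outside a bounded set.}
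\end{equation}
For $\kappa>0$ we remove exponentially small neighbourhoods of the poles and define
\[
\DD_\kappa=\big\{\hbar\in\C^*:\dist(1/\hbar,\Sigma)\ge e^{-\kappa/|\hbar|}\big\}\,.
\]

\begin{lemma}[Estimates along a line]\label{lem:line}
There is a constant $A_1\ge1$ with the following property. Let $n\in\N$, and let $\varphi\in\Pol_n^-$ and $\psi\in\Pol_n^+$ have norm at most $1$. Then the poles of the rational function $F(\tau)=\langle\varphi,\psi\rangle_{\tau\lambda}$ lie in $\Sigma$, and
\begin{itemize}
\item[(a)] $|F(\tau)|\le A_1^n$ if $|\tau|\ge A_1n$;
\item[(b)] $|F(\tau)|\le A_1^n\delta^{-d}$ if $0<\delta\le1$ and no pole of $F$ has distance less than $\delta$ from $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The factors in \eqref{eq:PF} are $1+m_j/(b_j\tau+\rho_j-m_j)$ with $|m_j|\le An$. If $A_1$ is large and $|\tau|\ge A_1n$, they have modulus at most $2$. This proves (a), since polynomials in $n$ can be absorbed in $A_1^n$.

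For (b), let $Z=\bigcup_jb_j^{-1}\Z$, and let $M$ bound the number of points of $Z$ in any disk of radius $1$. The distances from $\tau$ to the points of $Z$ divide $[0,\delta]$ into at most $M+1$ intervals. Hence some circle about $\tau$ of radius less than $\delta$ has distance at least $\delta/(2M+2)$ from $Z$. On this circle each factor is at most $Cn/\delta$ in modulus, with $C$ depending only on $\lambda$ and $A$. The maximum principle gives (b).
\end{proof}

\begin{theorem}[Asymptotic expansion]\label{thm:Gevrey}
Let $U$ be saturated, $Q\subseteq U$ compact and $\kappa,\eps>0$. Then there is a compact set $Q'\subseteq U$ such that
\begin{align*}
\Big\|f\star_\hbar g-\sum_{k=0}^{J-1}\hbar^kC_k(f,g)\Big\|_Q&\le2\,J!\,(\eps|\hbar|)^J\,\|f\|_{Q'}\|g\|_{Q'}\,,\\
\|C_J(f,g)\|_Q&\le2\,J!\,\eps^J\,\|f\|_{Q'}\|g\|_{Q'}
\end{align*}
for all $f,g\in\Hol(U)$, all $J\in\N_0$ and all $\hbar\in\DD_\kappa$.
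\end{theorem}

\begin{proof}
Let $F$ be as in Lemma~\ref{lem:line}. By part (a) we have $F(1/\hbar)=\sum_kF_k\hbar^k$ near $\hbar=0$, with $|F_k|\le A_1^n(A_1n)^k$. Put $y=2A_1n|\hbar|$. If $y\le1$, then
\[
\Big|F(1/\hbar)-\sum_{k<J}F_k\hbar^k\Big|\le A_1^n\sum_{k\ge J}(y/2)^k\le2A_1^n\,y^J\,.
\]
If $y>1$, then $|\tau|<2A_1n$, so for $\hbar\in\DD_\kappa$ part (b) applies with $\delta=e^{-2\kappa A_1n}$. Hence
\[
\Big|F(1/\hbar)-\sum_{k<J}F_k\hbar^k\Big|\le A_1^ne^{2d\kappa A_1n}+A_1^n\sum_{k<J}(y/2)^k\le\big(e^{2d\kappa A_1n}+2\big)A_1^n\,y^J\,.
\]
In both cases the remainder is at most $A_2^ny^J$, where $A_2$ depends only on $\lambda$ and $\kappa$. Furthermore, $y^J\le J!\,(\eps|\hbar|)^Je^{2A_1n/\eps}$.

Apply this to $f^-_{a,n}$ and $g^+_{a,n}$, use Lemma~\ref{lem:Cauchy} with $R=2A_2e^{2A_1/\eps}$, and sum over $n\ge1$. The Taylor coefficients add up to the $C_k(f,g)$ by definition. The term $n=0$ equals $fg$ and contributes to the remainder only when $J=0$. This proves the first estimate. The second follows in the same way from $|F_J|\le A_1^n(A_1n)^J$.
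\end{proof}

\begin{proof}[Proof of associativity in Theorem~\ref{thm:main}]
Suppose first that all $b_j$ are negative real numbers. By \eqref{eq:Sigma}, some half--plane $\re\tau\ge c$ has distance at least $1$ from $\Sigma$. Let $T_J(f,g)$ denote the remainder in Theorem~\ref{thm:Gevrey}. Then
\[
(f\star_\hbar g)\star_\hbar h-\sum_{k+i<J}\hbar^{k+i}C_i\big(C_k(f,g),h\big)=T_J(f,g)\star_\hbar h+\sum_{k<J}\hbar^k\,T_{J-k}\big(C_k(f,g),h\big)\,.
\]
At a fixed point of $U$, and for $\re\tau\ge c$, the right side is bounded by $C(J+1)!\,|\tau|^{-J}$ with $C$ independent of $J$ and $\tau$. The same holds for $f\star_\hbar(g\star_\hbar h)$. By (A) the two formal expansions agree, so the associator satisfies this bound for every $J$. Choosing $J$ close to $|\tau|/2$, we see that it is $O(e^{-c'|\tau|})$ for some $c'>0$. A holomorphic function on a half--plane with such decay vanishes identically.

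The associator therefore vanishes on $\C\setminus\Sigma$, and in particular at $\tau=1$ if $\lambda\in\DD$. The weights $\lambda\in\DD$ with all $b_j<0$ form a non--empty open subset of a real form of $\Lambda$. Since the associator is holomorphic on the connected set $\DD$, it vanishes everywhere.
\end{proof}

The sets $\DD_\kappa$ are the largest possible, in the following sense.

\begin{theorem}[Classical limit]\label{thm:limit}
Let $(\hbar_l)$ be a null sequence in $\C^*$ with $1/\hbar_l\notin\Sigma$. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:condition} holds.
\item[(b)] For every saturated $U$, all $f,g\in\Hol(U)$ and all $J\in\N$,
\[
f\star_{\hbar_l}g=\sum_{k=0}^{J-1}\hbar_l^k\,C_k(f,g)+O\big(|\hbar_l|^J\big)\qquad\text{in }\Hol(U)\,.
\]
\item[(c)] For all $f,g\in\Hol(X)$ we have $f\star_{\hbar_l}g\to fg$.
\item[(d)] For all $f,g\in\Hol(X)$ the sequence $(f\star_{\hbar_l}g)(o)$ is bounded.
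\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:Sigma}, condition (a) says that the sequence lies in $\DD_\kappa$ for some $\kappa$. So (a) implies (b) by Theorem~\ref{thm:Gevrey}. Clearly (b) implies (c), and (c) implies (d).

Assume (d). The Banach--Steinhaus theorem for bilinear forms on Fr\'echet spaces provides a compact set $Q\subseteq X$ and a constant $C$ with $|(f\star_{\hbar_l}g)(o)|\le C\|f\|_Q\|g\|_Q$ for all $l$, $f$ and $g$. Choose $R\ge1$ with $\pi^\pm(Q)\subseteq\delta_R(D^\pm)$. By \eqref{eq:retract}, for each $\tau=1/\hbar_l$,
\begin{equation}\label{eq:uniform}
|\langle\varphi,\psi\rangle_{\tau\lambda}|\le CR^{2n}\|\varphi\|\,\|\psi\|\,,\qquad\varphi\in\Pol_n^-,\ \psi\in\Pol_n^+,\ n\in\N_0\,.
\end{equation}

Let $\tau_0\in\Sigma$ satisfy $|\tau-\tau_0|<1$. The module $M_{\tau_0\lambda}$ is not simple, so it contains a highest weight vector $yv$ of weight $\tau_0\lambda-\mu$, with $y\in\mathcal U_n^-$ and $n=\mu(E)\ge1$. The action of the Casimir element gives $(\mu,\mu)=2(\tau_0\lambda+\rho,\mu)$. Hence
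\begin{equation}\label{eq:degree}
n\le A_3(1+|\tau|)\,,
\end{equation}
where $A_3$ depends only on $\lambda$. Normalize $y$ to have norm $1$ as a functional on $\Pol_n^-$, and choose $\varphi\in\Pol_n^-$ with $\|\varphi\|=y(\varphi)=1$.

For $\zeta\in\C$ define $\psi_\zeta\in\Pol_n^+$ by $x(\psi_\zeta)=S_{\zeta\lambda}(x,y)$ for all $x\in\mathcal U_n^+$. Then $\psi_{\tau_0}=0$ and $\langle\varphi,\psi_\tau\rangle_{\tau\lambda}=y(\varphi)=1$. By \eqref{eq:kernel}, the value $\psi_\zeta(p)$ is obtained by applying $y$ to the $n$--th homogeneous term of $e^{\zeta\lambda(\ell(p,\cdot))}$. Therefore $\|\psi_\zeta\|\le e^{A_4|\zeta|}$, where $A_4$ is the maximum of $|\lambda(\ell)|$ on $D^+\times D^-$. The Schwarz lemma on the disk $|\zeta-\tau_0|<1$, combined with \eqref{eq:uniform}, gives
\[
1\le CR^{2n}\|\psi_\tau\|\le CR^{2n}e^{A_4(|\tau|+2)}\,|\tau-\tau_0|\,.
\]
In view of \eqref{eq:degree}, we conclude that $|\tau-\tau_0|\ge e^{-\kappa|\tau|}$ with $\kappa$ independent of $l$. This is (a).
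\end{proof}

We finally recover the convergent product from the formal one. Its Borel transform is
\[
\mathcal B(f,g)(\xi)=\sum_{k=1}^\infty C_k(f,g)\,\frac{\xi^{k-1}}{(k-1)!}\,.
\]

\begin{theorem}[Borel summation]\label{thm:Borel}
Let $U$ be saturated and $f,g\in\Hol(U)$. Then $\mathcal B(f,g)$ is an entire function with values in $\Hol(U)$. Let $\theta\in\R$ satisfy
\begin{equation}\label{eq:direction}
\re\big(e^{i\theta}/b_j\big)\le0\qquad\text{for }j=1,\dots,d\,,
\end{equation}
and put $c=1+\max_j\rho_j/|b_j|$. Then $\mathcal B(f,g)(te^{i\theta})=O(e^{ct})$ in $\Hol(U)$ as $t\to+\infty$, and
\begin{equation}\label{eq:Laplace}
f\star_\hbar g=fg+\int_0^{e^{i\theta}\infty}e^{-\xi/\hbar}\,\mathcal B(f,g)(\xi)\,d\xi\,,\qquad\re\big(e^{i\theta}/\hbar\big)>c\,.
\end{equation}
If \eqref{eq:direction} fails, there are $f,g\in\Hol(X)$ for which \eqref{eq:Laplace} does not hold for any value of $c$.
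\end{theorem}

\begin{proof}
The second estimate in Theorem~\ref{thm:Gevrey} shows that $\mathcal B(f,g)$ is entire. Assume \eqref{eq:direction}. By \eqref{eq:Sigma} we have $\re(e^{i\theta}\zeta)\le c-1$ for $\zeta\in\Sigma$. Let $F$ be as in Lemma~\ref{lem:line}, and let $\Gamma$ be the boundary of the set
\[
\{\zeta\in\C:|\zeta|\le A_1n+1,\ \re(e^{i\theta}\zeta)\le c\}\,.
\]
This curve surrounds all poles of $F$ and has distance at least $1$ from them. The Borel transform of $F$ is therefore
\[
\hat F(\xi)=\frac1{2\pi i}\int_\Gamma F(\zeta)\,e^{\xi\zeta}\,d\zeta\,,
\]
and Lemma~\ref{lem:line}(b) gives $|\hat F(te^{i\theta})|\le(A_1n+1)A_1^ne^{ct}$ for $t\ge0$. By Cauchy's formula, the Laplace transform of $\hat F$ along this ray equals $F(\tau)-F(\infty)$ for $\re(e^{i\theta}\tau)>c$. Lemma~\ref{lem:Cauchy} with $R=2A_1$ allows us to sum over $n$ under the integral. Since $C_0(f,g)=fg$, we obtain the growth estimate and \eqref{eq:Laplace}.

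Now let $\re(e^{i\theta}/b_j)>0$ for some $j$. Choose $\tau_l\notin\Sigma$ with $|\tau_l-l/b_j|<e^{-l^2}$. Then \eqref{eq:condition} fails for $\hbar_l=1/\tau_l$. By Theorem~\ref{thm:limit}, the sequence $(f\star_{\hbar_l}g)(o)$ is unbounded for some $f,g\in\Hol(X)$. On the other hand $\re(e^{i\theta}\tau_l)\to+\infty$, so an absolutely convergent Laplace integral stays bounded along $(\tau_l)$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] If all $b_j$ are real, then \eqref{eq:direction} holds for $\theta=\pm\pi/2$, whatever their signs. If they are all negative, it holds for $|\theta|\le\pi/2$.
\item[(b)] By restriction, the results apply to the real semisimple orbits with complexification $X$, for the classes of analytic functions considered in \cite{Sch}. These include all flag manifolds of compact groups and all bounded symmetric domains.
\item[(c)] For $\Omega$ we have $\Sigma=\{0,-1,-2,\dots\}$, and Theorem~\ref{thm:main}(b) reads
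\[
f\star_\hbar g=\sum_{m=0}^\infty\frac{(-1)^m(1-\hbar)}{1+(m-1)\hbar}\sum_{n=m}^\infty\binom nm\frac{D_w^nf\cdot D_z^ng}{(n!)^2}\,.
\]
The classical limit exists along $\hbar_l=-1/(l+e^{-l})$. For suitable $f$ and $g$ it fails along $\hbar_l=-1/(l+e^{-l^2})$.
\end{itemize}
\end{remark}

\section{Domains of convergence in $\Omega$}\label{sec:domains}

For $X=\Omega$, the class of domains in Theorem~\ref{thm:main} cannot be enlarged. We consider only Stein domains, since otherwise the removal of a point would produce trivial exceptions by Hartogs' extension theorem.

\begin{theorem}[Domains of convergence]\label{thm:domains}
Let $U\subseteq\Omega$ be a connected Stein open set and $\hbar\neq0,-1,-\frac12,\dots$. The series \eqref{eq:HMRS} converges at every point of $U$ for all $f,g\in\Hol(U)$ if and only if $U$ is saturated.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:main}, so assume that the series always converges. We use the coordinates $z$ and $\zeta=1/w$. Then $\Omega=\{z\ne\zeta\}$, the group $G$ acts diagonally, and $o=(0,\infty)$. Identifying $N^\pm$ with $\C$, we have $p\,o=(p,\infty)$ and $q\,o=(0,1/q)$.

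For $a\in\tilde U$ let $\varrho^\pm(a)\in(0,\infty]$ be the radius of the largest disk about $0$ in $N^\pm$ whose left translate by $a$ lies in $\tilde U$. The set $\tilde U$ is connected and Stein. By Hartogs' theorem on the radii of pseudoconvex domains, the functions $-\log\varrho^\pm$ are plurisubharmonic, where we allow the constant $-\infty$. Their sum $\chi$ is invariant under $L$, so it is a function on $U$.

\smallskip
\textit{Step 1: $\chi<0$.} Suppose both radii at $a$ are finite. Choose $p_0\in N^+$ and $q_0\in N^-$ with $ap_0,aq_0\notin\tilde U$, $|p_0|=\varrho^+(a)$ and $|q_0|=\varrho^-(a)$. The leaves $aN^\pm o$ meet $U$ in closed submanifolds. By Cartan's Theorem B, for each $k\in\N$ there are $f,g\in\Hol(U)$ with $f(aqo)=(1-q/q_0)^{-k}$ and $g(apo)=(1-p/p_0)^{-k}$. By \eqref{eq:rankone}, the $n$--th term of the series at $ao$ is asymptotic to a non--zero constant times $n^{2k-1-\tau}(p_0q_0)^{-n}$. For large $k$, convergence forces $|p_0q_0|>1$.

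\smallskip
\textit{Step 2: Points where $\chi$ is finite.} Suppose $\chi(ao)>-\infty$, and let $W=\{q\in\C:aq\in\tilde U\}$. Then $W\ne\C$ and $\varrho^-(aq)=\dist(q,\C\setminus W)$. By Step 1, the subharmonic function $h(q)=-\log\varrho^+(aq)$ satisfies $h(q)<\log\dist(q,\C\setminus W)$ on $W$. Extended by $-\infty$, it is therefore subharmonic on $\C$, and $h(0)>-\infty$. For $q_0\notin W$, the function $h(q)-\log|q-q_0|$ is subharmonic and negative on $\C\setminus\{q_0\}$, hence a finite constant. It follows that $W=\C\setminus\{q_0\}$ and that $\chi(aqo)$ is constant on $W$. The same argument applies to $N^+$.

We have shown the following for every $(z,\zeta)\in U$ with $\chi(z,\zeta)>-\infty$. The lines $\{z\}\times\hat\C$ and $\hat\C\times\{\zeta\}$ each contain exactly one point of $\Omega\setminus U$, say $(z,\zeta^*(z))$ and $(z^*(\zeta),\zeta)$, and $\chi$ is constant on their intersections with $U$. Moreover,
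\begin{equation}\label{eq:crossratio}
e^{\chi(z,\zeta)}=\left|\frac{\zeta^*(z)-z}{\zeta^*(z)-\zeta}\cdot\frac{z^*(\zeta)-\zeta}{z^*(\zeta)-z}\right|\,.
\end{equation}
Indeed, both sides are M\"obius invariant, and at $(0,\infty)$ both equal $|\zeta^*/z^*|$.

\smallskip
\textit{Step 3: There are no such points.} Otherwise, after a M\"obius transformation, there is one with $z=\infty$ and $\zeta^*(\infty)=0$. Then $e^{\chi(\infty,\zeta)}$ is a constant $c\in(0,1)$ for $\zeta\in\C^*$, and \eqref{eq:crossratio} gives
\[
|z^*(\zeta)-\zeta|=c\,|\zeta|\,,\qquad\zeta\in\C^*\,.
\]
Choose $z_1\in\C^*\setminus\{1,z^*(1)\}$. Then $(z_1,1)\in U$ and $e^{\chi(z_1,1)}=c$. Hence $e^{\chi(z_1,\zeta)}=c$ for all $\zeta\ne z_1$ near $z_1$. Let $\zeta\to z_1$ in \eqref{eq:crossratio}. The first factor tends to $1$. So does the second, because $|z^*(\zeta)-\zeta|\to c|z_1|>0$. Thus $c=1$, a contradiction.

\smallskip
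Consequently $\chi\equiv-\infty$. A plurisubharmonic function on a connected manifold is either identically $-\infty$ or finite almost everywhere. So $\varrho^+\equiv\infty$ or $\varrho^-\equiv\infty$, which means that $U$ is saturated.
\end{proof}

\end{document}
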